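\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\bu}{\bar u}
\newcommand{\bw}{\bar w}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Mean Curvature Flow near an Arbitrary Peanut Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A peanut solution is a closed mean curvature flow which shrinks to a point, but whose tangent flow there is the cylinder $\mathbb S^{n-1}\times\R$. Angenent, Daskalopoulos and Sesum proved that certain rotationally symmetric peanuts of order four can be perturbed, shortly before they vanish, both to a spherical singularity and to a nondegenerate neckpinch. In this paper we prove this for every peanut. We assume no symmetry and no asymptotic expansion, and the perturbation is made at the initial time. We also show that an isolated one-sided neckpinch of a two-convex flow can be removed altogether, so that the perturbed flow is smooth beyond the singular time. Finally, spherical singularities which approach any peanut have the ancient oval as a blow up limit.
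\end{abstract}
\maketitle

\section{Introduction}

Let $M_t\subset\R^{n+1}$, $n\ge2$, be closed connected embedded hypersurfaces whose parametrizations $F(\cdot,t)$ satisfy
\begin{equation}\tag{MCF}
(\partial_tF)^\perp=\Delta_FF .
\end{equation}
The solution is smooth up to a finite time $T$. We study how the singularity at time $T$ changes when $M_0$ is varied.

By Huisken's theorem \cite{Hu}, a convex hypersurface shrinks to a round point, that is, it forms a \emph{spherical} singularity. Colding and Minicozzi \cite{CM12} showed that spheres and cylinders are the only entropy stable singularity models, and for generic surfaces in $\R^3$ no other tangent flows occur \cite{CCMS,BK}. Cylindrical singularities are further divided as follows; compare \cite{ADS}.

\begin{definition}
A singularity $(x_0,T)$ is a \emph{neckpinch} if a tangent flow there is the shrinking cylinder $\mathbb S^{n-1}\times\R$ with multiplicity one. It is \emph{nondegenerate} if, for all $(x_i,t_i)\to(x_0,T)$ with $x_i\in M_{t_i}$ and $t_i<T$, the flows rescaled about $(x_i,t_i)$ by the mean curvature subconverge smoothly to a shrinking cylinder.
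\end{definition}

\begin{definition}
A \emph{peanut solution} is a smooth solution $\bar M_t$, $0\le t<T$, of {\upshape(MCF)} which shrinks to a point $x_0$ as $t\nearrow T$ and has a neckpinch at $(x_0,T)$.
\end{definition}

Such solutions were suggested by Hamilton. They were found in \cite{AAG} as threshold members of one parameter families, so that those examples lie between two behaviors by construction. Angenent and Vel\'azquez \cite{AV} constructed rotationally symmetric $m$-peanuts, governed by the Hermite polynomial of any even degree $m\geq4$. The main theorem of \cite{ADS} says that a $4$-peanut from this construction has, at a time close to $T$, arbitrarily small perturbations with a spherical singularity, and others with a nondegenerate neckpinch. The proof relies on the symmetry, the precise asymptotics and a monotonicity property of these solutions.

Much is now known without symmetry. Nondegenerate neckpinches are isolated and stable \cite{SX1,SWX,SX2,CDS}. Sun and Xue \cite{SX2} perturb a degenerate singularity into a nondegenerate one under a Type I assumption, which the $m$-peanuts violate. Sz\'ekelyhidi \cite{Sz1,Sz2} showed that degenerate cylindrical singularities at the first singular time can be perturbed away. Daniels-Holgate, Hershkovits and Sz\'ekelyhidi \cite{DHS} extended this to all times. These genericity theorems do not say which nondegenerate singularities replace a degenerate one, or how many. In particular they leave open whether a given peanut can be perturbed without creating a neck. Our main result is that it always can.

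\begin{theorem}\label{thm-main}
Let $\bar M_t\subset\R^{n+1}$, $0\le t<T$, be any peanut solution. There are $\phi_1,\phi_2\in C^\infty(\bar M_0)$ such that the normal graphs $M^s$ of $s_1\phi_1+s_2\phi_2$ over $\bar M_0$ have the following properties.
\begin{enumerate}[\upshape(a)]
\item There are arbitrarily small $s\in\R^2$ for which the flow from $M^s$ becomes strictly convex before any singularity forms, and so shrinks to a round point.
\item There are arbitrarily small $s\in\R^2$ for which the flow from $M^s$ does not shrink to a point at its first singular time, and its singular set at that time consists of finitely many nondegenerate neckpinches.
\end{enumerate}
In both cases the conclusion persists for all initial data sufficiently $C^2$-close to $M^s$.
\end{theorem}

The theorem applies to every time slice of a peanut, so it contains the main theorem of \cite{ADS}. It covers the $m$-peanuts for all $m$, peanuts without symmetry, and peanuts of infinite order, should these exist. The principal new statement is (a). In (b) we first force the flow to disconnect, and then obtain nondegeneracy by a version of Sz\'ekelyhidi's argument. We do not control the number of necks in (b), and we do not treat the cylinders $\mathbb S^{n-k}\times\R^k$ with $k\ge2$.

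\begin{corollary}\label{cor-R3}
Among smooth embedded spheres in $\R^3$, consider the set of those which shrink to a point at their first singular time. The spheres which shrink to a round point form the interior of this set, and they are dense in it.
\end{corollary}

The method also applies when the flow survives on one side of the neck. Let $K$ be the limit, as $t\nearrow T$, of the closed regions bounded by a mean convex flow. We call a neckpinch $(x_0,T)$ \emph{one-sided} if $x_0$ is not an isolated point of $K$, and near $x_0$ the set $K\setminus\{x_0\}$ lies in $\{(x-x_0)\cdot e>0\}$ for a unit vector $e$ along the axis. The axis is well defined by \cite{CM15}. A hypersurface is \emph{two-convex} if the sum of its two smallest principal curvatures is positive.

\begin{theorem}\label{thm-onesided}
Let $\bar M_t$, $0\le t<T$, be a smooth flow which is two-convex at some time and has a one-sided neckpinch at time $T$. Suppose that, for some $T'>T$, its level set flow has no other singular point at times $t\le T'$. Then $\bar M_0$ is a $C^\infty$ limit of hypersurfaces whose flows are smooth on all of $[0,T']$.
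\end{theorem}

Lastly, the second theorem of \cite{ADS} holds for all peanuts and all perturbations. The short proof follows an idea from \cite{CHH2}.

\begin{theorem}\label{thm-oval}
Let $\bar M_t$ be a peanut. Suppose that $M^j\to\bar M_0$ in $C^2$, and that the flow from each $M^j$ has a spherical singularity. Then suitable blow ups about these singularities subconverge to the ancient oval of \cite{Wh,HH}.
\end{theorem}

\section{The peanut solution and its arrival time}\label{sec-peanut}

\subsection{The arrival time}
From now on the singularity of $\bar M_t$ is at the origin at time $0$, and the initial time is $t_0<0$. Near a neckpinch the flow is mean convex. For $n\geq3$, after rescaling by the mean curvature, it is also smoothly close at each nearby regular point to a sphere, a cylinder, a bowl soliton or an ancient oval. See \cite[Theorem 1.6]{CHH} and \cite[Corollary 1.18]{CHHW}. A peanut eventually lies in such a neighborhood, so it is two-convex at some time $t_*\in(t_0,0)$. Until Section~\ref{sec-family} we use only this property, which also holds in Theorem~\ref{thm-onesided}.

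Let $\cU$ be a small $C^2$ neighborhood of $\bar M_{t_0}$. For $M\in\cU$ the flow from $M$ is two-convex at time $t_*$. From then on its level set flow is given by the level sets of the \emph{arrival time} $u_M$, which solves
\begin{equation}\label{eq-lsf}
\tr\Bigl[\Bigl(I-\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}\Bigr)\nabla^2u\Bigr]=-1 .
\end{equation}
Let $\bu$ be the arrival time of $\bar M_t$. With $x=(x_1,x')\in\R\times\R^n$, the shrinking cylinder has arrival time
\[
Q(x)=-\frac{|x'|^2}{2(n-1)} .
\]
A \emph{cylinder} will mean a function $Q\circ g+c$, with $g$ a rigid motion. The arrival time $O$ of the ancient oval is invariant under rotations of $x'$ and under $x_1\mapsto-x_1$. It has convex superlevel sets and satisfies $O\le O(0)=0$. Its dilates $O_\rho(x)=\rho^2O(x/\rho)$ converge to $Q$ as $\rho\to0$.

\subsection{A class of solutions}
Consider $Q$, $O$, and the functions $\max(u_M,\ell)$ with $M\in\cU$ and $t_*/2\le\ell<0$, extended by $\ell$ to all of $\R^{n+1}$. Let $\cA$ be the class generated from these by the operations $w\mapsto r^{-2}w(g(rx))+c$. Put $\Omega_w=\{w>\inf w\}$. We use the following known facts.
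\begin{enumerate}[\upshape({A}1)]
\item There is a $\Lambda$ such that $|\nabla w(x)-\nabla w(y)|\le\Lambda|x-y|$ for all $w\in\cA$ and $x,y\in\Omega_w$. The critical points of $w$ in $\Omega_w$ are the singular points of the flow. Elsewhere in $\Omega_w$ the function $w$ is a smooth solution of \eqref{eq-lsf}.
\item Each $w\in\cA$ is a viscosity solution of \eqref{eq-lsf} in $\Omega_w$. The difference of two solutions on a compact set attains its maximum on the boundary.
\item If $w_j\in\cA$, $\inf w_j\to-\infty$, and $w_j(0)$, $\nabla w_j(0)$ are bounded, then a subsequence converges in $C^1_{\rm loc}$ to the arrival time of a shrinking sphere, a cylinder, a bowl soliton or an ancient oval. The convergence is smooth away from the critical points of the limit.
\end{enumerate}
Property (A1) follows from the scale invariant curvature estimates of \cite{Wh,HK}, which are uniform over $\cU$; see \cite{CM16}. For (A2) see \cite{ES}. It implies that $\max(u_M,\ell)$ depends continuously on $M$ in the supremum norm. In (A3) the limit is ancient, noncollapsed, convex and uniformly two-convex \cite{Wh,HK,CHN}, and such flows are classified in \cite{BC,ADS20}.

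We measure functions on $\R^{n+1}$ in the norm
\[
\|v\|=\sup_x\frac{|v(x)|}{(1+|x|)^{\alpha}},\qquad \alpha=2+\frac1n .
\]
Since $\alpha>2$, functions which are bounded by $C(1+|x|)^2$ and converge locally uniformly also converge in norm. If $w_j\in\cA$ converge locally uniformly to $Q$, then $\inf w_j\to-\infty$. By (A1) they then converge in $C^1_{\rm loc}$ and satisfy $|\nabla w_j|\le1+\Lambda|x|$, so they converge in norm. We write this as $w_j\to Q$. Note that a bounded sequence of critical points of such $w_j$ approaches the axis $\{x'=0\}$.

\subsection{Round points and neck points}
We call a critical point of $w\in\cA$ \emph{round} if it is enclosed by a closed, smooth, strictly convex component of a level set. Otherwise we call it a \emph{neck point}. By \cite{Hu}, a round point is a spherical singularity and an isolated critical point, and the blow ups of $w$ there converge to $-|x|^2/2n$. If a connected flow has a round point at its first singular time, then the whole hypersurface has become strictly convex.

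\begin{definition}
A \emph{$\delta$-chain} is a sequence $u_0,u_1,\ldots\in\cA$ with rotations $R_k$ such that
\[
u_{k+1}(x)=4u_k(R_kx/2),\qquad |R_k-I|\le\delta,\qquad\|u_k-Q\|\le\delta .
\]
\end{definition}

\begin{lemma}\label{lem-chain}
Let $\delta>0$. Suppose that $u\in\cA$ has a neck point at the origin, that $u(0)=0$, and that $\|u-Q\|$ is small enough, depending on $\delta$. Then $u$ is the first term of a $\delta$-chain with $u_k\to Q$ and $R_k\to I$.
\end{lemma}

\begin{proof}
Let $w_j\in\cA$ have neck points at the origin, with $w_j(0)=0$ and $\inf w_j\to-\infty$. A limit in (A3) has a critical point at the origin, so it is not a bowl. It is not a sphere or an oval, since the origin would then be a round point of $w_j$. So it is a rotation of $Q$. This also shows that neck points are neckpinches.

If $\|u-Q\|$ is small then $\inf u$ is very negative, and blowing up only lowers it. Hence the distance $d_k$ from $4^ku(2^{-k}\cdot)$ to the rotations of $Q$ is uniformly small and tends to zero. Since $\|4f(\cdot/2)\|\le4\|f\|$, the axes of the nearest rotations of $Q$ at steps $k$ and $k+1$ make an angle at most $C(d_k+d_{k+1})$. Let $R_k$ rotate through this angle.
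\end{proof}

\section{Set up and outline of the proof of Theorem \ref{thm-main}}

\subsection{The linearized equation}
Off the axis we may use $t=Q(x)$ as a coordinate. The linearization of \eqref{eq-lsf} at $Q$ is then the heat equation on the shrinking cylinder,
\begin{equation}\label{eq-heat}
v_t=v_{x_1x_1}+\frac{1}{2(n-1)|t|}\Delta_{\mathbb S^{n-1}}v,\qquad t<0 .
\end{equation}
By Appendix~\ref{app}, its solutions with $\|v\|<\infty$ form the space
\[
\cP=\cG\oplus\langle x_1\rangle\oplus\langle h\rangle,\qquad h=x_1^2+2Q,\qquad
\cG=\{c+(y+x_1\zeta)\cdot x' : c\in\R,\ y,\zeta\in\R^n\}.
\]
The modes in $\cG$ come from time shifts and rigid motions. The mode $x_1$ is unstable, and $h$ is the neutral mode $H_2$ of \cite{ADS}.

Let $\Pi$ be the $L^2(B_1)$-orthogonal projection onto $\cP$, and write $\Pi v=G+ax_1+bh$ with $G\in\cG$. The \emph{coordinates} of $v$ are $a$, $b$ and
\[
z=\|G\|+\|v-\Pi v\| .
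\]
We put $m=\max(|a|,|b|)$ and $N=|a|+|b|+z$. Then $\|v\|\le N\le C\|v\|$. Adding a function $f$ to $v$ changes each coordinate by at most $C\|f\|$.

We record two elementary facts. If $p=(\xi,p')$ and $|p|\le7$, then for a suitable constant $c$,
\begin{equation}\label{eq-shift}
\|v(\cdot+p)-c-(a+2\xi b)x_1-bh\|\le C(z+|p'|m).
\end{equation}
Next, the cylinders form a smooth manifold of quadratic polynomials, with tangent space $\cG$ at $Q$. Hence, if two cylinders $Q_1,Q_2$ are within a small $\epsilon$ of $Q$, the coordinates of $Q_1-Q_2$ satisfy
\begin{equation}\label{eq-cyl}
|a|+|b|\le C\epsilon\|Q_1-Q_2\| .
\end{equation}

\subsection{Following a solution along a chain}
Given a $\delta$-chain $u_k$ and $w_0\in\cA$, we define $w_k\in\cA$ inductively. Let $a_k,b_k,z_k,m_k,N_k$ refer to $v_k=w_k-u_k$, and write $G_k=c_k+(y_k+x_1\zeta_k)\cdot x'$. Let $g_k$ be the time one map of the Killing field
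\[
X_k=(n-1)\bigl(y_k+x_1\zeta_k-(\zeta_k\cdot x')e_1\bigr),\qquad\text{for which}\quad X_k\cdot\nabla Q=c_k-G_k .
\]
Then put
\begin{equation}\label{eq-iter}
w_{k+1}(x)=4\bigl[w_k\bigl(g_k(R_kx/2)\bigr)-c_k\bigr].
\end{equation}
Each $w_k$ depends continuously on $w_0$ in the locally uniform topology. We have $w_k(x)=4^kw_0(q_k+2^{-k}S_kx)+\text{const}$, with points $q_k$ and rotations $S_k$ satisfying
\begin{equation}\label{eq-drift}
|q_{k+1}-q_k|\le C2^{-k}N_k,\qquad|S_{k+1}-S_k|\le CN_k+|R_k-I| .
\end{equation}

\subsection{Outline of the proof}
Think of $\bu$ along the core of the peanut as a function of $x_1$ which increases up to the origin and then decreases. Subtracting $\epsilon x_1^2$ should leave a single critical point, however flat the function is, because the two slopes have the same sign.

To carry this out we show in Sections~\ref{sec-io} and \ref{sec-growth} that the difference of \emph{any} two solutions near $Q$ follows the linear equation. The compactness argument is in the style of Savin \cite{Sa}, and the invariant cones are as in Merle and Zaag \cite{MZ}. Repeated rigid motions are used in a similar way in \cite{SX2}. Differences of two flows are estimated in Gaussian norms in \cite{Sz1}. Our estimate is pointwise and continues through singularities.

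By shooting, as in \cite{AV,ADS}, we find a perturbation in which $-h$ dominates over a long range of scales. A neck point at the bottom of this range is excluded by the asymptotics of Section~\ref{sec-normal}. Seen from a neck point further out, the difference is dominated by $x_1$. We follow it down in scale until it is of definite size, and find that the \emph{unperturbed} peanut has a disconnected time slice. This contradiction replaces all asymptotic information about the peanut.

\subsection{Choice of constants}
Constants $C,c$ in estimates depend only on $n$ and $\Lambda$. Let
\[
\mu=2^{2-\alpha}<1,\qquad 2^{-\gamma}=\frac{1+\mu}2,\qquad\text{so that }0<\gamma<\alpha-2 .
\]
We fix a small $\beta>0$, depending on $n$ and $\Lambda$, and put $\eta=\min\{(1-\mu)\beta/6,\ \gamma/100\}$. Then we fix, in this order, a small $\delta$ for which Proposition~\ref{prop-step} holds, a $\delta_1\ll\beta\delta$, and a $\delta_2\ll\beta\delta_1$.

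\section{Inner-outer $L^\infty$ estimate}\label{sec-io}

Equation \eqref{eq-lsf} degenerates near the axis, where the two flows we compare may have tips and singularities at different places. The goal of this section is to show that their difference cannot concentrate there.

\begin{proposition}\label{prop-io}
Let $u_j,w_j\in\cA$ converge to $Q$, let $0<\epsilon_j\to0$, and put $v_j=(w_j-u_j)/\epsilon_j$.
\begin{enumerate}[\upshape(i)]
\item Suppose that the $v_j$ are uniformly bounded on an open set $U$, and converge locally uniformly on $U\setminus\{x'=0\}$ to a function $v\in C(U)$. Then they converge locally uniformly on $U$.
\item If $\|v_j\|\le1$, a subsequence converges locally uniformly on $\R^{n+1}$ to an element of $\cP$.
\end{enumerate}
\end{proposition}

\subsection{A localized comparison principle}
Our barrier is an infimum over balls of variable radius, a device which goes back to Caffarelli \cite{Ca}.

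\begin{lemma}\label{lem-barrier}
There is a $\kappa=\kappa(n,\Lambda)\in(0,1)$ with the following property. Let $u,w\in\cA$, let $D\subset\Omega_w$ be compact, and let $\sigma>0$. Let $\psi>0$ be smooth with $\sigma|\nabla\psi|+\sigma^2|\nabla^2\psi|\le\kappa\psi$. Suppose that the balls $\bar B_{\psi(x)}(x)$, $x\in D$, lie in $\Omega_u$ and that $|\nabla u|\le\sigma$ on them. Then
\[
\max_D\,(w-u-2\sigma\psi)\le\max_{\partial D}\,(w-u-\sigma\psi).
\]
\end{lemma}

\begin{proof}
By scaling we may take $\sigma=1$. The function $U(x)=\min_{\bar B_{\psi(x)}(x)}u+2\psi(x)$ is continuous and satisfies $u+\psi\le U\le u+2\psi$. So it suffices to show that $w-U$ has no maximum at an interior point $x_0$. Suppose that it has one.

Let $y$ minimize $u$ on $\bar B_{\psi_0}(x_0)$, where $\psi_0=\psi(x_0)$. Comparison with a shrinking sphere gives $u(x)\ge u(y)+(\psi_0^2-|x-x_0|^2)/2n$ on this ball. Hence $y$ lies on its boundary, and
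\[
\nabla u(y)=\lambda\nu,\qquad\nu=\frac{x_0-y}{\psi_0},\qquad\frac{\psi_0}n\le\lambda\le1 .
\]
In particular $u$ is smooth near $y$. Put $\tau=\psi_0/(n\lambda)\in(0,1]$ and $P=I-\nu\otimes\nu$. At $x_0$ we have $|\nabla\psi|+|\nabla^2\psi|\le n\kappa\lambda\tau$.

Let $E(x)$ be the unit vector in the direction of $\nu-(n\lambda)^{-1}P(x-x_0)$, and define
\[
Y(x)=x-\psi(x)E(x),\qquad\Phi=u\circ Y+2\psi .
\]
Then $U\le\Phi$ with equality at $x_0$, so $w-\Phi$ has a local maximum at $x_0$. At that point
\[
\nabla Y=I+\tau P-\nu\otimes\nabla\psi,\qquad\nu\cdot\nabla^2Y=-\nabla^2\psi+\frac{\psi_0}{(n\lambda)^2}P,
\]
and therefore
\[
\nabla\Phi=\lambda\bigl(\nu+O(\kappa\tau)\bigr),\qquad
\nabla^2\Phi=(I+\tau P)\nabla^2u(y)(I+\tau P)+\frac\tau nP+O(\kappa\tau).
\]
For small $\kappa$ we get $\nabla w=\nabla\Phi\ne0$, so $w$ is smooth near $x_0$, and $\nabla^2w\le\nabla^2\Phi$ at $x_0$. The projection onto $\nabla w^\perp$ is $P+O(\kappa\tau)$. Equation \eqref{eq-lsf} for $w$ and for $u$ now gives
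\[
-1\le\tr(P\nabla^2\Phi)+C\kappa\tau\le-(1+\tau)^2+\tau+C\kappa\tau\le-1-\tau+C\kappa\tau .
\]
This is false if $C\kappa<1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-io}}
(i) Let $|v_j|\le A$ on $U$, and let $\xi e_1\in U$. For small $\sigma$ consider the tube $D=\{|x'|\le\sigma/2,\ |x_1-\xi|\le\sqrt\sigma\}$, with lateral boundary $\Gamma$. Take
\[
\sigma\psi=\epsilon_j\vartheta\cosh\frac{\kappa(x_1-\xi)}{2\sigma},\qquad\vartheta=\frac{2A}{\cosh(\kappa/2\sqrt\sigma)} .
\]
For large $j$ Lemma~\ref{lem-barrier} applies, because $\psi\to0$ on $D$ and $u_j,w_j\to Q$ in $C^1_{\rm loc}$. On the two ends of $D$ we have $v_j-\sigma\psi/\epsilon_j\le-A$. Using the lemma also with $u_j$ and $w_j$ exchanged, we obtain
\[
\min_\Gamma v_j-2\vartheta\le v_j\le\max_\Gamma v_j+2\vartheta\qquad\text{on }D\cap\{x_1=\xi\}.
\]
Now $v_j\to v$ on $\Gamma$, while $\vartheta$ and the oscillation of $v$ on $D$ tend to zero with $\sigma$. All this is locally uniform in $\xi$, which proves (i).

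(ii) Off the axis, $u_j$ and $w_j$ converge smoothly to $Q$. Subtracting their equations and using $t=u_j$ as time, we find
\begin{equation}\label{eq-diff}
\partial_tv_j=\Delta_{\{u_j=t\}}v_j+B_j\cdot\nabla v_j .
\end{equation}
Here $B_j\to0$ locally smoothly, because $\nabla Q$ is an eigenvector of $\nabla^2Q$. By interior parabolic estimates a subsequence converges off the axis to a solution $v$ of \eqref{eq-heat} with $\|v\|\le1$. Then $v\in\cP$ by Appendix~\ref{app}, and (i) applies. \qed

\section{The growth of the unstable mode}\label{sec-growth}

\begin{proposition}\label{prop-step}
For every $\eta>0$ there is a $\delta>0$ such that along any $\delta$-chain, whenever $N_k\le\delta$,
\begin{equation}\label{eq-system}
|a_{k+1}-2a_k|\le\eta N_k,\qquad|b_{k+1}-b_k|\le\eta N_k,\qquad z_{k+1}\le\mu z_k+\eta N_k .
\end{equation}
\end{proposition}

\begin{proof}
If not, there is a sequence of counterexamples with $\delta\to0$. We drop all indices, so that $u,w\to Q$, $R\to I$ and $0<\epsilon=\|v\|\to0$. Let $f=v-\Pi v$. By Proposition~\ref{prop-io}(ii), $f/\epsilon\to0$ locally uniformly.

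The affine fields $X/\epsilon$ have bounded coefficients, and $\nabla w\to\nabla Q$ locally uniformly. Hence $(w\circ g-w-c+G)/\epsilon\to0$ locally uniformly. This function is bounded by $C(1+|x|)^2$, so it tends to zero in norm. The new difference is therefore
\[
2ax_1+bh+\tilde f+o(\epsilon),\qquad\tilde f(x)=4f(Rx/2),
\]
with the error measured in norm. Since $\tilde f/\epsilon\to0$ locally uniformly, we have $\Pi\tilde f=o(\epsilon)$. For the same reason only large $x$ contribute to $\|\tilde f\|$. There $|\tilde f|\le4\|f\|(1+|x|/2)^\alpha$, so $\|\tilde f\|\le\mu\|f\|+o(\epsilon)$. Thus \eqref{eq-system} holds far out in the sequence, a contradiction.
\end{proof}

\subsection{Invariant cones and shooting}

\begin{lemma}\label{lem-cone}
Suppose that \eqref{eq-system} holds at step $k$, and let $\beta\le\beta'\le1$.
\begin{enumerate}[\upshape(i)]
\item If $z_k\le\beta'm_k\neq0$, then $z_{k+1}\le\beta'm_{k+1}\neq0$.
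\item If in addition $|a_k|\ge|b_k|$, then $|a_{k+1}/a_k-2|\le3\eta$ and $|a_{k+1}|>|b_{k+1}|$. If instead $|b_k|\ge|a_k|$, then $|b_{k+1}/b_k-1|\le3\eta$.
\item If $z_k\ge m_k$, then $z_{k+1}\le2^{-\gamma}z_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (ii) we have $N_k\le3m_k$. This gives (ii), and also $m_{k+1}\ge(1-3\eta)m_k$ and $z_{k+1}\le(\mu\beta'+3\eta)m_k$. Now (i) follows from $6\eta\le(1-\mu)\beta$. In (iii) we have $N_k\le3z_k$ and $\mu+3\eta\le2^{-\gamma}$.
\end{proof}

\begin{lemma}[Shooting lemma]\label{lem-shoot}
Fix a $\delta$-chain, and let $w_0\in\cA$ depend continuously on $\sigma\in[-1,1]$. Suppose that $z_0\le\beta|b_0|\ne0$ for all $\sigma$, that $a_0>|b_0|$ at one endpoint, and that $a_0<-|b_0|$ at the other. Then there is a $\sigma$ for which the following holds. If $J\le\infty$ is the first index with $m_J\ge\delta/3$, then for all $k\le J$,
\[
|a_k|\le|b_k|,\qquad z_k\le\beta|b_k|,\qquad(1-3\eta)^k\le b_k/b_0\le(1+3\eta)^k .
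\]
\end{lemma}

\begin{proof}
Let $I_\pm$ be the set of $\sigma$ for which there is a $k$ with $\pm a_k>|b_k|$ and $m_j<\delta/3$ for all $j<k$. These sets are open and nonempty. They are disjoint by Lemma~\ref{lem-cone}(i) and (ii). So some $\sigma$ lies in neither, and Lemma~\ref{lem-cone} gives the conclusion for it.
\end{proof}

\subsection{Separating necks}
Let $Q_e$ be the rotation of $Q$ with axis $e$.

\begin{lemma}\label{lem-sep}
Let $w$ be continuous, let $q\in\R^{n+1}$, and let $e^0,\dots,e^J$ be unit vectors with $|e^{j+1}-e^j|\le1/10$. Suppose that
\begin{equation}\label{eq-necks}
\bigl|4^j\bigl(w(q+2^{-j}x)-w(q)\bigr)-Q_{e^j}(x)\bigr|\le\frac1{20n}\qquad(|x|\le1,\ 0\le j\le J),
\end{equation}
and that $w\le t$ on the disk $\{q+x:|x|\le2^{-J},\ x\perp e^J\}$. Let $j(x)$ be the largest $j\le J$ with $|x-q|\le2^{-j}$. Then the sign of $(x-q)\cdot e^{j(x)}$ divides $\{w>t\}\cap\bar B_1(q)$ into two disjoint relatively open sets $Z^\pm$. On these sets $|(x-q)\cdot e^{j(x)}|>|x-q|/2$ whenever $j(x)<J$.
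\end{lemma}

\begin{proof}
Note that $t\ge w(q)$. If $1/2\le|x|\le1$ and $|x\cdot e|\le|x|/2$, then $Q_e(x)<-1/(20n)$. So $w>t$ and $2^{-j-1}\le|x-q|\le2^{-j}$ imply $|(x-q)\cdot e^j|>|x-q|/2$. At such points $e^j$ and $e^{j+1}$ give the same sign. In the innermost ball the sign is nonzero by the assumption on the disk.
\end{proof}

If $w_0,\dots,w_J$ come from \eqref{eq-iter} and $N_k\le3\delta$ for $k\le J$, then $\|w_j-Q\|\le4\delta$, and $|q_J-q_j|\le C\delta2^{-j}$ by \eqref{eq-drift}. Since $\delta$ is small, \eqref{eq-necks} then holds with $w=w_0$, $q=q_J$ and $e^j=S_je_1$.

\begin{lemma}\label{lem-slope}
Let $u\in\cA$ have a neck point at the origin, with $u(0)=0$ and $\|u-Q\|\le\delta_1$. Let $w\in\cA$, and suppose that the coordinates of $w-u$ satisfy $0<a\le\delta_1$, $|b|\le a$ and $z\le\sqrt\beta\,a$. Then $w$ satisfies the hypotheses of Lemma~\ref{lem-sep} for some $q$, $t$ and $e^0=e_1,\dots,e^J$, with $J\ge1$ and $Z^+\ne\emptyset$. Moreover $|q|\to0$ as $a\to0$, uniformly in $u$ and $w$.
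\end{lemma}

\begin{proof}
By Lemma~\ref{lem-chain}, $u$ starts a $\beta\delta$-chain. Follow $w_0=w$ along it. By Lemma~\ref{lem-cone} the numbers $a_k$ grow geometrically up to a first index $J$ with $a_J>\delta/3$. Then $a_J\le\delta$ and
\[
w_J=Q+a_Jx_1+b_Jh+f,\qquad|b_J|\le a_J,\qquad\|f\|\le4\sqrt\beta\,a_J .
\]
On $\{x_1=0\}$ we have $Q+b_Jh=(1+2b_J)Q\le0$. As $\beta$ is small, $w_J\le a_J/8$ on the unit disk in this hyperplane, while $w_J(e_1/2)>a_J/8$. Take $q=q_J$, and let $t$ be the level of $w$ which corresponds to the level $a_J/8$ of $w_J$. The last statement follows from \eqref{eq-drift} and $N_k\le3\min(\delta,3^ka)$.
\end{proof}

\section{Asymptotics at a neck point}\label{sec-normal}

The dichotomy below is the arrival time form of the normal form theorem of Sun and Xue \cite{SX1}. We prove it because we need the uniform constant in (F) and the last assertion.

\begin{proposition}\label{prop-normal}
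Let $u\in\cA$ have a neck point at the origin, with $u(0)=0$ and $\|u-Q\|\le\delta_1$, and let $u_k$ be the chain from Lemma~\ref{lem-chain}. Then exactly one of the following holds.
\begin{itemize}
\item[\upshape(F)] There is a rotation $R$ with $|u(x)-Q(Rx)|\le C|x|^{2+\gamma}$ for all $x$.
\item[\upshape(N)] There are cylinders $Q_k\to Q$ and numbers $0<\lambda_k\to0$, with $\lambda_{k+1}/\lambda_k\to1$, such that $\|u_k-Q_k-\lambda_kh\|=o(\lambda_k)$.
\end{itemize}
Moreover, let $Q_0$ be a cylinder with $\|u-Q_0\|\le\delta_1$. If the coordinates of $u-Q_0$ satisfy $z\le m\ne0$, then $|a|<b$.
\end{proposition}

Every neck point satisfies the hypotheses after translating, rotating and blowing up. We call it \emph{flat} in case (F). The sign of $\lambda_k$ will come from a comparison with the oval, for which we need one lemma.

\begin{lemma}\label{lem-oval}
For each small $b>0$ there is a $\rho$ such that $\|O_\rho-Q+bh\|=o(b)$ as $b\to0$.
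\end{lemma}

\begin{proof}
The function $\rho\mapsto\|O_\rho-Q\|$ is continuous and positive, and tends to zero with $\rho$. Let $\rho$ be the smallest value at which it equals $\epsilon=b\|h\|$. For $r\ge1$ we have $(O_\rho-Q)(rx)=r^2(O_{\rho/r}-Q)(x)$, so $|O_\rho-Q|\le C\epsilon(1+|x|)^2$. By Proposition~\ref{prop-io}(ii), $(O_\rho-Q)/\epsilon$ subconverges in norm to a unit vector in $\cP$. This limit has the symmetries of $O$, vanishes at the origin, and is nonpositive on the axis. So it is $-h/\|h\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-normal}]
Follow $Q_0$ along the chain, taking $Q_0=Q$ if no cylinder is given. The resulting functions $w_k=Q_k$ are cylinders.

\emph{Step 1: $N_k\le\delta$ for all $k$, and $N_k\to0$.} If $N_k\le\delta$, then $N_{k+1}\le3N_k$ by \eqref{eq-system}. Write $v_{k+1}=(Q_{k+1}-Q)+(Q-u_{k+1})$ and use \eqref{eq-cyl}. This gives $|a_{k+1}|+|b_{k+1}|\le C\delta N_k+C\|u_{k+1}-Q\|$. Also $z_{k+1}\le(\mu+\eta)N_k$. Hence
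\[
N_{k+1}\le2^{-\gamma}N_k+C\|u_{k+1}-Q\| .
\]
The claim follows by induction when $\delta_1$ is small. Consequently \eqref{eq-system} holds with $\eta$ replaced by numbers which tend to zero.

\emph{Step 2: suppose that no $k$ satisfies $z_k\le m_k\ne0$.} By Lemma~\ref{lem-cone}(iii), $N_k\le3z_k\le C2^{-\gamma k}$. So there are cylinders $\tilde Q_k$ with $|u-\tilde Q_k|\le C2^{-(2+\gamma)k}$ on $B_{2^{-k}}$. Comparing consecutive ones, we see that their coefficients converge geometrically, to those of a cylinder $\tilde Q$ with $|u-\tilde Q|\le C|x|^{2+\gamma}$ on $B_1$. Since $u(0)=0$ and $\nabla u(0)=0$, this cylinder is a rotation of $Q$. Outside $B_1$ the inequality follows from (A1). So (F) holds.

\emph{Step 3: suppose that $z_k\le m_k\ne0$ for some $k$.} This then persists. From that index on we have $|a_k|<|b_k|$, since otherwise $a_k$ would grow geometrically, contrary to Step 1. Hence $b_k$ keeps its sign, and $b_{k+1}/b_k\to1$. The bounded ratios $A_k=|a_k/b_k|$ and $Z_k=z_k/|b_k|$ satisfy
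\[
A_{k+1}\ge2A_k-o(1),\qquad Z_{k+1}\le\mu Z_k+o(1),
\]
so both tend to zero. Thus $Q_k-u_k=b_kh+o(b_k)$. Both (N) and the last assertion will follow if we show that $b_k<0$.

\emph{Step 4: the sign.} Suppose that $b_k>0$, fix a large $k$, and put $\lambda=b_k$. Write $Q_k=Q\circ g+c$ with $g$ close to the identity. By Lemma~\ref{lem-oval}, choose $\rho$ with $O_\rho=Q-\frac12\lambda h+o(\lambda)$. For $|\sigma|\le1$ the ovals $W_0(x)=O_\rho(g(x)+\sigma e_1)+c+\frac12\lambda\sigma^2$ satisfy
\[
W_0-u_k=\tfrac12\lambda h-\sigma\lambda x_1+o(\lambda).
\]
Apply Lemma~\ref{lem-shoot} along the chain $u_k,u_{k+1},\dots$, and call the resulting sequence $W_j$.

If $J<\infty$, then $W_J=u_{k+J}+ax_1+bh+f$ with $b\ge\delta/3$, $|a|\le b$ and $\|f\|\le\beta b$. As $k$ is large, $\|u_{k+J}-Q\|\le\beta\delta$. It follows that $W_J(\pm2e_1)>W_J(0)$. This contradicts the convexity of the oval.

If $J=\infty$, then $\|W_j-Q\|\le2\delta$ for all $j$. By \eqref{eq-drift} the centers $q_j$ converge to a point $q$, with $|q_j-q|\le C\delta2^{-j}$. Since $|\nabla W_0(q_j)|\le C2^{-j}$, the point $q$ is the round point of the oval. So the $W_j$ subconverge to the arrival time of a sphere, which is not within $2\delta$ of $Q$. This is again a contradiction.

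Finally, if (F) and (N) both held, there would be cylinders $\hat Q_k\to Q$ with $\hat Q_k-Q_k=\lambda_kh+o(\lambda_k)$, because $2^{-\gamma k}=o(\lambda_k)$. This contradicts \eqref{eq-cyl}.
\end{proof}

\begin{lemma}\label{lem-nondeg}
In case {\upshape(N)} the following hold.
\begin{enumerate}[\upshape(i)]
\item For large $k$, $u_k$ is positive at points close to $e_1$ and at points close to $-e_1$.
\item The origin is a nondegenerate neckpinch.
\item The origin is isolated among the neck points of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $u_k(0)=h(0)=0$, we have $\max Q_k\ge Q_k(0)=o(\lambda_k)$. Evaluating (N) on the axis of $Q_k$ gives (i).

For (ii), take a sequence of regular points tending to the origin at which $u<0$. For each of them choose $k$ so that the corresponding point $y$ of $u_k$ has $1\le|y|\le2$. Let $y_*$ be the nearest point on the axis of $Q_k$, and let $\rho=|y-y_*|$. If $\rho$ stays away from zero, then $u_k\to Q$ smoothly near $y$ and we are done. If $\rho\to0$, then eventually $h(y)\ge1/2$, and
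\[
0>u_k(y)\ge-\frac{\rho^2}{2(n-1)}+\frac{\lambda_k}4 .
\]
So $\lambda_k\le C\rho^2$, and (N) gives $\rho^{-2}\bigl(u_k(y_*+\rho x)-u_k(y_*)\bigr)\to Q$. In this picture $y$ is at distance one from the axis, where the convergence is smooth. This proves (ii).

For (iii), suppose that for arbitrarily large $k$ the function $u_k$ has a neck point $p=(\xi,p')$ with $3\le|p|\le6$. Then $p'\to0$. By \eqref{eq-shift}, $u_k(\cdot+p)-u_k(p)$ differs from a cylinder by $\lambda_k(2\xi x_1+h)+o(\lambda_k)$. This contradicts the last assertion of Proposition~\ref{prop-normal}.
\end{proof}

\section{A two parameter family of perturbations}\label{sec-family}

By Lemma~\ref{lem-nondeg}(i), the origin is a flat neck point of $\bu$, both for a peanut and for a one-sided neckpinch. We choose coordinates so that $\bu=Q+O(|x|^{2+\gamma})$.

\begin{proposition}\label{prop-family}
There are $\phi_1,\phi_2\in C^\infty(\bar M_{t_0})$, and constants $\ell<0$, $c_0$ and $r>0$, with $r$ as small as we like, for which the following holds. Let $M^s$ be the normal graph of $s_1\phi_1+s_2\phi_2$, and put
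\[
w^s(x)=r^{-2}\max\bigl(u_{M^s}(rx),\ell\bigr)+c_0s_2,\qquad\bw=w^0 .
\]
Then $|\bw-Q|\le\delta_2|x|^{2+\gamma}$, and for all sufficiently small $s,s'$,
\begin{equation}\label{eq-family}
\|w^s-w^{s'}-(s_1-s_1')x_1-(s_2-s_2')h\|\le\delta_2|s-s'| .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: choice of the variations.} Let $t_0<t_1<0$. The values at time $t_1$ of smooth solutions of the linearized flow $\phi_t=\Delta\phi+|A|^2\phi$ on $[t_0,t_1]$ are dense in $C^0(\bar M_{t_1})$. Indeed, a measure which annihilates them is the terminal value of a solution of the adjoint equation which vanishes at time $t_0$. By backward uniqueness \cite{LM}, this measure is zero. The same observation is used in \cite{SX2,Sz1}.

For small $\rho$ put $u^s_\rho(x)=\rho^{-2}u_{M^s}(\rho x)$. Near $\Sigma=\{u_\rho^0=-1\}$ this function is smooth in $(s,x)$, and a normal variation $\phi$ changes the arrival time by $\phi/H$ to first order. Consider the pair of solutions of \eqref{eq-heat}
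\[
V=\exp(-Q)\,(\sin x_1,\ \cos x_1).
\]
By density, we can choose $\phi_1,\phi_2$, depending on $\rho$, so that on $\Sigma$ the derivative $\partial_su^s_\rho|_{s=0}$ is within $\rho$ of $\exp(1)(\sin x_1,\cos x_1)$.

\emph{Step 2: the difference at scale $\rho$.} Let $v=\max(u^s_\rho,-1)-\max(u^{s'}_\rho,-1)$. Given $\epsilon>0$, we claim that if $\rho$ is small, and $s,s'$ are small depending on $\rho$, then
\begin{equation}\label{eq-wave}
|v|\le4|s-s'|\ \text{ on }\R^{n+1},\qquad|v-(s-s')\cdot V|\le\epsilon|s-s'|\ \text{ on }B_1 .
\end{equation}
On a thin collar about $\Sigma$, the difference $u^s_\rho-u^{s'}_\rho$ is within $3\rho|s-s'|$ of $\exp(1)(s-s')\cdot(\sin x_1,\cos x_1)$. The first inequality follows from this and (A2).

If the second fails, take counterexamples with $\rho\to0$, with $u^s_\rho,u^{s'}_\rho\to Q$, and with $(s-s')/|s-s'|\to\hat s$. The bounded functions $(u^s_\rho-u^{s'}_\rho)/|s-s'|$ satisfy \eqref{eq-diff} for $-1\le t<0$, and their initial values converge locally uniformly. By standard parabolic estimates up to the initial time, they subconverge off the axis to a bounded solution of \eqref{eq-heat} with the same initial values as $\hat s\cdot V$. By uniqueness the limit is $\hat s\cdot V$. Proposition~\ref{prop-io}(i) makes the convergence uniform on $B_1$, a contradiction.

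\emph{Step 3: blowing up.} We have $V=(x_1+O(|x|^3),\ 1-\frac12h+O(|x|^4))$. For small $\theta$, replace $(\phi_1,\phi_2)$ by $(\theta\phi_1,-2\phi_2)$, and take $r=\theta\rho$, $\ell=-\rho^2$, $c_0=2\theta^{-2}$. By \eqref{eq-wave}, the function inside the norm in \eqref{eq-family} is bounded by
\[
C\bigl(\theta^2(1+|x|)^4+\epsilon\theta^{-2}\bigr)|s-s'|\ \text{ if }|x|\le\theta^{-1},\qquad C|x|^2|s-s'|\ \text{ if }|x|\ge\theta^{-1}.
\]
Its norm is thus at most $C(\theta^{\alpha-2}+\epsilon\theta^{-2})|s-s'|$. We choose first $\theta$, then $\epsilon$, then $\rho$.

The truncation affects $\bw$ only where $|x|\ge c/\theta$, and there $|\bw-Q|\le C|x|^2\le C\theta^\gamma|x|^{2+\gamma}$. Elsewhere $|\bw-Q|=O(r^\gamma|x|^{2+\gamma})$. This gives the bound for $\bw$.
\end{proof}

\section{Initial data developing spherical singularities}\label{sec-sphere}

In this section and the next, $\bar M_t$ is a peanut. Thus $\bw<0$ away from the origin, and all sets $\{\bw>t\}$ are connected. The critical points of $w^s$ tend to the origin as $s\to0$.

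The functions $\bw_k=4^k\bw(2^{-k}\cdot)$ form a $\delta$-chain with $R_k=I$ and $\|\bw_k-Q\|\le\delta_22^{-\gamma k}$. For small $\epsilon>0$, apply Lemma~\ref{lem-shoot} along this chain to $w_0=w^s$, where $s=(2\sigma\epsilon,\pm\epsilon)$. Its hypotheses hold by \eqref{eq-family}. For each choice of sign we obtain a parameter, which we call $s^\pm(\epsilon)$.

Let $K=\lceil\frac2\gamma\log_2\frac1\epsilon\rceil$. Since $\eta\le\gamma/100$, for all $k\le K$ we have
\begin{equation}\label{eq-funnel}
|a_k|\le|b_k|,\qquad z_k\le\beta|b_k|,\qquad\epsilon^{3/2}\le\pm b_k\le\epsilon^{1/2}.
\end{equation}
Also $\|\bw_K-Q\|\le\epsilon^2$, and hence
\begin{equation}\label{eq-bottom}
\|w_K-Q-a_Kx_1-b_Kh\|\le2\beta|b_K| .
\end{equation}

\begin{proposition}\label{prop-sphere}
For all small $\epsilon$, the function $w^s$ with $s=s^-(\epsilon)$ has no neck point.
\end{proposition}

\begin{proof}
Suppose that $w^s$ has a neck point $p$ along a sequence $\epsilon\to0$, and let $p_k$ be the corresponding point for $w_k$. Then $p_0\to0$. By \eqref{eq-iter} and \eqref{eq-funnel}, $|p_{k+1}|\le2|p_k|+o(1)$ for $k<K$.

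\emph{Case 1: $|p_k|\le3$ for all $k\le K$.} Since $w_K\to Q$, the point $p_K$ approaches the axis, and $u=w_K(\cdot+p_K)-w_K(p_K)\to Q$. By \eqref{eq-bottom} and \eqref{eq-shift}, there is a cylinder $Q_0\to Q$ such that the coordinates of $u-Q_0$ satisfy $|b-b_K|+z\le C\beta|b_K|$. So $b<0$ and $z\le|b|$. This contradicts the last assertion of Proposition~\ref{prop-normal}.

\emph{Case 2: there is a first $k\le K$ with $|p_k|>3$.} Then $|p_k|\le7$, and $k\to\infty$ as $\epsilon\to0$. So $w_k\to Q$ and $p_k=\xi e_1+o(1)$ with $3\le|\xi|\le7$. After a reflection we may assume that $\xi>0$. We now exchange the roles of the two solutions, and put
\[
u=w_k(\cdot+p_k)-w_k(p_k),\qquad w=\bw_k(\cdot+p_k)+\text{const}.
\]
Here $u\to Q$, and $u$ has a neck point at the origin. Recall that $b_k<0$. By \eqref{eq-shift} and \eqref{eq-funnel}, for a suitable constant the coordinates of $w-u$ satisfy
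\[
a=-a_k+2\xi|b_k|+O(\beta|b_k|)\ge4|b_k|,\qquad|b|\le2|b_k|,\qquad z\le C\beta|b_k|\le\sqrt\beta\,a .
\]
Moreover $a\to0$, so Lemma~\ref{lem-slope} applies.

We express its conclusion in terms of $\bw$. It gives a point $q=2^{-k}(\xi e_1+o(1))$, a level $t\geq\bw(q)$, and axes $e^k=e_1,\dots,e^{k+J}$. For these, \eqref{eq-necks} holds at the scales $2^{-j}$ with $k\le j\le k+J$, the condition on the disk holds, and $Z^+\ne\emptyset$. For $j<k$, \eqref{eq-necks} holds with $e^j=e_1$. Indeed $\|\bw_j-Q\|\le\delta_2$, and $2^jq$ is bounded and approaches the axis. So Lemma~\ref{lem-sep} applies to $\bw$ on all of $\bar B_1(q)$.

Since $t\ge\bw(q)\to0$, the set $\{\bw>t\}$ is contained in $B_1(q)$. It is nonempty, so it contains the origin, where $\bw$ is largest. We have $j(0)<k$ and $(0-q)\cdot e_1<0$, so the origin lies in $Z^-$. Thus $Z^+$ and $Z^-$ are both nonempty, and $\{\bw>t\}$ is disconnected. This is impossible for a peanut.
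\end{proof}

\section{Proof of Theorem \ref{thm-main}}

For part (b) we need two more lemmas.

\begin{lemma}\label{lem-disconnect}
Let $\epsilon$ be small. If $M$ is sufficiently $C^2$-close to $M^{s^+(\epsilon)}$, then the flow from $M$ does not shrink to a point at its first singular time.
\end{lemma}

\begin{proof}
Let $s=s^+(\epsilon)$. By \eqref{eq-funnel} and \eqref{eq-bottom}, $w_K\le b_K/2$ on the unit disk in $\{x_1=0\}$, while $w_K(\pm2e_1)>b_K$. Apply Lemma~\ref{lem-sep} to $w^s$ with $q=q_K$. As $\epsilon\to0$ we have $q\to0$ and $w^s(q)\to0$, so $\{w^s>w^s(q)\}\subset B_1(q)$. We obtain levels $t<t'$, and two points of $\{w^s>t'\}$ which lie in different components of $\{w^s>t\}$.

Any function within $(t'-t)/2$ of $w^s$ then has a disconnected superlevel set at height $(t+t')/2$. This cannot happen for the arrival time of a connected flow which is smooth until it vanishes.
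\end{proof}

The next lemma, and the way we use it, are due in another formulation to Sz\'ekelyhidi \cite{Sz1,Sz2}. Let $\omega=\gamma/4$.

\begin{lemma}\label{lem-sard}
Let $s,s'$ be sufficiently small, with $s_2=s_2'$. If $w^s$ and $w^{s'}$ have flat neck points $p$ and $\tilde p$, then $|(p-\tilde p)\cdot e_1|\ge\frac14|s_1-s_1'|^{1-\omega}$.
\end{lemma}

\begin{proof}
Let $\Delta=|s_1-s_1'|>0$. All limits are taken as $s,s'\to0$. By (F) there is a rotation $R$ such that $u=w^s(p+R\,\cdot)-w^s(p)$ satisfies $|u-Q|\le C|x|^{2+\gamma}$. Since $w^s\to\bw$ and $p\to0$, we can take $R\to I$. Then $u\to\bw$, and $u_j=4^ju(2^{-j}\cdot)$ is a $\delta$-chain with $R_j=I$.

Follow $w_0=w^{s'}(p+R\,\cdot)-w^s(p)$ along this chain. By \eqref{eq-family}, $\Delta/2\le|a_0|\le2\Delta$ and $|b_0|+z_0\le\beta|a_0|$. Choose $k$ with $2^{-k}\le\Delta^{1-\omega}<2^{1-k}$. Lemma~\ref{lem-cone} and $\eta\le\gamma/100$ give
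\[
N_j\le C\Delta^{\omega/2}2^{j-k}\quad(j\le k),\qquad|a_k|\ge c\Delta^{3\omega/2}.
\]
By \eqref{eq-drift}, $q_j=o(2^{-k})$ and $S_j\to I$, uniformly for $j\le k$.

Suppose that $|p-\tilde p|\le2^{-k}$. By (F) at $p$ and at $\tilde p$, both $u_k$ and $w_k$ are within $C2^{-\gamma k}$ of cylinders, and these cylinders tend to $Q$. By \eqref{eq-cyl}, $|a_k|\le C2^{-\gamma k}+o(N_k)$. Since $N_k\le3|a_k|$, we get $\Delta^{3\omega/2}\le C\Delta^{\gamma(1-\omega)}$, which is false for small $\Delta$.

Hence $2^{-j}\le|p-\tilde p|<2^{1-j}$ for some $j\le k$, and $j\to\infty$. Then $w_j\to Q$, and $\tilde p$ corresponds to a critical point $y$ of $w_j$ with $1/2\le|y|\le3$. This point approaches the axis, so $|(p-\tilde p)\cdot e_1|\ge\frac12|p-\tilde p|\ge2^{-k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition~\ref{prop-sphere}, the first singularity of the flow from $M^{s^-(\epsilon)}$ is round, so this flow becomes strictly convex. That is an open condition, and (a) follows.

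For (b), consider a short segment $\{s_2=\epsilon\}$ about $s^+(\epsilon)$, of length $L$, on which Lemma~\ref{lem-disconnect} applies. Suppose that every $w^s$ on it has a flat neck point. Taking $j$ equally spaced parameters, Lemma~\ref{lem-sard} gives $j$ numbers in $[-1,1]$ at mutual distances at least $\frac14(L/j)^{1-\omega}$. This is impossible for large $j$. So some $w^s$ on the segment has no flat neck point.

The same holds for every $M$ close to this $M^s$. Indeed, in the normalization of Proposition~\ref{prop-family}, all neck points of nearby flows are close to the origin and satisfy the hypotheses of Proposition~\ref{prop-normal}. The inequality (F) has a uniform constant, so it passes to limits.

For such $M$, all neck points are of type (N). They form a compact set, because round points are isolated critical points. By Lemma~\ref{lem-nondeg} they are nondegenerate and finite in number. By Lemma~\ref{lem-disconnect} the flow does not shrink to a point at its first singular time, so it has no round point at that time. This proves (b).
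\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-R3}]
By \cite{BK} and \cite{Br}, every tangent flow at the first singular time of an embedded sphere in $\R^3$ is a round sphere or a cylinder, with multiplicity one. So a sphere which shrinks to a point either shrinks to a round point, which is an open condition, or is a peanut. In the second case Theorem~\ref{thm-main}(a) gives density, and (b) shows that it is not an interior point.
\end{proof}

\section{Removing a one-sided neckpinch}

\begin{proof}[Proof of Theorem \ref{thm-onesided}]
We keep the normalization $T=0$ and choose coordinates with $e=-e_1$. The origin is not a local maximum of $\bu$. Otherwise the nearby points of $K=\{\bu\ge0\}$ would be local maxima too, and hence singular. It follows that $\max\bu>T'$.

Take $r$ in Proposition~\ref{prop-family} so small that the origin is the only critical point of $\bw$ in $\bar B_2$, and $\bw<0$ on $\bar B_2\cap\{x_1>0\}$. Let $s=(-\epsilon,0)$. Suppose that, along a sequence $\epsilon\to0$, the first singular time of the flow from $M^s$ is at most $T'$. Let $p$ be a critical point of $w^s$ at that time. By (A1) and the uniform convergence of the arrival times, $p\to0$. The point $p$ is not round, since the flow survives beyond $T'$. So it is a neck point.

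Put $u=w^s(\cdot+p)-w^s(p)$ and $w=\bw(\cdot+p)-w^s(p)$. For small $\epsilon$ we have $\|u-Q\|\le\delta_1$ and, by \eqref{eq-family}, $\|w-u-\epsilon x_1\|\le2\delta_2\epsilon$. Lemma~\ref{lem-slope} gives a point $q\to0$ and a level $t\ge\bw(q)$ for which the part $Z^+$ of $\{\bw>t\}\cap\bar B_1(q)$ is nonempty.

By Lemma~\ref{lem-sep}, a point of $Z^+\cap\partial B_1(q)$ would lie in $\bar B_2\cap\{x_1\ge1/4\}$. On that set $\bw$ has a negative maximum, while $t\ge\bw(q)\to0$. So there is no such point. The maximum of $\bw$ over the closure of $Z^+$ is therefore a local maximum in $B_2$. But the only critical point there is the origin, which is not a local maximum. This contradiction proves the theorem.
\end{proof}

\section{Blow ups of families of mean curvature flows}

\begin{proof}[Proof of Theorem \ref{thm-oval}]
Let $w^j=\max(u_{M^j},t_*/2)$, and let $p_j$ be a round point of $w^j$. Then $p_j\to0$. Let $d_j(r)$ be the distance, in our norm, from
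\[
w^j_r(x)=r^{-2}\bigl(w^j(p_j+rx)-w^j(p_j)\bigr)
\]
to the set of rotations of $Q$. It is continuous in $r$. As $r\to0$ it tends to the distance $d_*>0$ from $-|x|^2/2n$ to that set. Since the peanut has a neck point at the origin, $\lim_{r\to0}\lim_{j\to\infty}d_j(r)=0$. So there are $r_j\to0$ with $d_j(r_j)=d_*/2$.

By (A1) and (A3), the functions $w^j_{r_j}$ subconverge in norm. The limit vanishes at the origin and has a critical point there, so it is not a bowl. Its distance to the rotations of $Q$ is $d_*/2$, so it is neither a cylinder nor a sphere. It is therefore an ancient oval.
\end{proof}

\appendix
\section{The heat equation on the shrinking cylinder}\label{app}

Let $v$ solve \eqref{eq-heat} for all $t<0$, with $|v|\le C(1+|x|)^\alpha$. We show that $v\in\cP$. The coefficient in $v$ of a spherical harmonic of degree $l$ has the form
\[
|t|^{\nu_l/2}\varphi(x_1,t),\qquad\nu_l=\frac{l(l+n-2)}{n-1},\qquad\varphi_t=\varphi_{x_1x_1}.
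\]
For $t_1\le-1$ we have $|\varphi(x_1,t_1)|\le C|t_1|^{-\nu_l/2}(|x_1|+|t_1|^{1/2})^\alpha$. Represent $\varphi$ by the heat kernel from time $t_1$. At a fixed point this gives $|\partial_{x_1}^j\varphi|\le C|t_1|^{(\alpha-\nu_l-j)/2}$ as $t_1\to-\infty$. Hence $\partial_{x_1}^j\varphi=0$ whenever $j+\nu_l>\alpha$.

For $l\ge2$ we have $\nu_l\ge2+\frac2{n-1}>\alpha$, so $\varphi=0$. For $l=1$ we have $\nu_1=1$, so $\varphi$ is affine in $x_1$ and independent of $t$. This gives the functions $(y+x_1\zeta)\cdot x'$. For $l=0$, $\varphi$ is a combination of $1$, $x_1$ and $x_1^2+2t=h$.

\end{document}
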